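# Counting spanning trees below the $n^{3/2}$ barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fastest known algorithm that approximates the number of spanning trees of a graph within a factor $1\pm\varepsilon$ takes time $\tilde O(m+n^{3/2}/\varepsilon)$. Li and Yang, who proved this bound, asked whether $n^{3/2}$ is optimal. We show that it is not. For sparse graphs we obtain time $\tilde O(n^{4/3}\varepsilon^{-2/3})$. Using fast matrix multiplication, we obtain an exponent below $3/2$ for constant $\varepsilon$ whenever $m\le n^{3/2-\Omega(1)}$. The method uses an identity related to the cutting and gluing formula for Green's functions on graphs.

## 1. Introduction

Consider a connected simple graph on a vertex set $V$, with $n$ vertices, $m$ edges, and edge weights between $n^{-O(1)}$ and $n^{O(1)}$. Let $\tau$ be the sum, over its spanning trees, of the product of the edge weights. The following running times are known for approximating $\tau$ within a factor $1\pm\varepsilon$.

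| Authors | Time |
|---|---|
| Durfee, Peebles, Peng, Rao [2] | $\tilde O(n^2\varepsilon^{-2})$ |
| Chu, Gao, Peng, Sachdeva, Sawlani, Wang [3] | $m^{1+o(1)}+n^{15/8+o(1)}\varepsilon^{-7/4}$ |
| L. Li, Sachdeva [4] (expanders only) | $\tilde O(m+n^{3/2}\varepsilon^{-1})$ |
| Liu, Peng, J. Yang [5] | $\tilde O(m^{3/2}\varepsilon^{-1})$ |
| R.-H. Li, Y. Yang [6] | $\tilde O(m+n^{3/2}\varepsilon^{-1})$ |

None of these beats $n^{3/2}$, even on bounded-degree expanders. The authors of [6] note that their bound is optimal within the determinant sparsification framework. They pose as an open problem "whether $n^{3/2}$ is also optimal for approximate spanning tree counting in general". We answer this negatively.

Put $d=\lceil m/n\rceil+1$. We write $a\lesssim b$ for
$$a\le b\cdot 2^{O(\sqrt{\log d})}(\log n)^{O(1)}.$$
The hidden factor is always $n^{o(1)}$, and it is polylogarithmic when $m=O(n)$. Arithmetic operations have unit cost. "W.h.p." means with probability $1-n^{-c}$ for any prescribed constant $c$.

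**Theorem 1.** Let $n^{-O(1)}\le\varepsilon\le 1/2$. A randomized algorithm approximates $\tau$ within a factor $1\pm\varepsilon$ w.h.p. in either of the following running times.

**(a)** Without fast matrix multiplication, the time is $\lesssim (mn/\varepsilon)^{2/3}$.

**(b)** If $D\times D$ matrices can be multiplied in $O(D^\omega)$ operations, where $2\le\omega\le3$, the time is
$$\lesssim\ m+n\,m^{1/3}\varepsilon^{-2/3}+n\,(n/\varepsilon^2)^{\frac{\omega+9}{\omega+21}}.$$

For $m=O(n)$, part (a) gives $\tilde O(n^{4/3}\varepsilon^{-2/3})$.

With $\omega=2.372$ [7], the last term in (b) is at most $n^{1.487}\varepsilon^{-0.974}$. The recent bound $9/4$ on the matrix multiplication exponent [8] lowers $1.487$ to $1.484$. The middle term equals $m^{1/3}(n^{3/2}/\varepsilon)^{2/3}$. So, up to $n^{o(1)}$, part (b) is never slower than [6]. It is polynomially faster whenever $n^{3/2}/\varepsilon$ is polynomially larger than the input size $m$. We do not claim that our exponents are optimal.

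### Method

Contreras, Kandel, Mnev and Wernli [1] study the massive Laplacian $K$ of a graph through path sums. The Green's function $G=K^{-1}$ is a sum over paths, and $\log\det K$ is expressed by a sum over closed paths. Cutting each path at its first and last visits to an interface $Y$ gives their gluing formula [1, §§3.3, 5.5]:
$$G=G_{\rm Dirichlet}+E\,\mathrm{DN}^{-1}E^{\mathsf T}.$$
Here $E$ is the Poisson operator, and $\mathrm{DN}^{-1}$ is the restriction of $G$ to $Y$.

On the diagonal, this formula is a special case of an identity valid for every vector $u$:
$$G_{xx}=\big(2u(x)-u^{\mathsf T}Ku\big)+\sigma^{\mathsf T}G\sigma,\qquad \sigma=e_x-Ku. \tag{1}$$
Indeed, if $u$ is the Dirichlet Green's function with pole $x$, then $\sigma=E(x,\cdot)$.

We use (1) with a different interface for each $x$, namely an approximate level set of $G(x,\cdot)$. On a sparse graph, cutting at height $1/k$ leaves an inner part with about $k$ vertices and an interface term of size about $1/k$. We find all $n$ cuts together with $\tilde O(k)$ linear solves. A $k$-dimensional sketch then estimates every interface term to accuracy $k^{-3/2}$. Finally, a multilevel scheme makes these errors uncorrelated. The total variance is about $n/k^3$, so $k\approx n^{1/3}$ suffices.

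Several ingredients come from elsewhere.

- Li and Yang [6] also combine sparse potentials with a sketch of the residual energy. They compute potentials of support $k$ in time $\tilde O(k^2)$ each.
- We use the count-min sketch [9], CountSketch [10] and multilevel Monte Carlo [11].
- Evaluating quadratic forms on expander pieces follows work on spectral sketches [12].
- Treating dense parts by matrix multiplication and the rest directly is familiar from triangle algorithms [13, 14].

## 2. Preliminaries

Inequalities between vectors are entrywise, as are $\min$, $|\cdot|$, and the positive and negative parts $f^\pm$. A scalar used as a vector means a constant vector. We write $\|f\|_K^2=f^{\mathsf T}Kf$. Let $L$ be the Laplacian of the input graph. All parameters below are polynomially bounded in $n$, and the factors hidden in $\lesssim$ are known to the algorithm.

We use three published results. Each holds w.h.p.

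**Solver [15].** Let $K$ be positive definite and symmetric diagonally dominant, with $q$ nonzero entries. In time $\tilde O(q\log(1/\zeta))$ one can find $z$ with $\|z-K^{-1}b\|_K\le\zeta\|K^{-1}b\|_K$.

**Sparsifier [16].** In time $\tilde O(m)$ one can find a Laplacian $L'$ with $\tilde O(n/\delta^2)$ edges and $(1-\delta)L\preceq L'\preceq(1+\delta)L$.

**Expander decomposition [17].** In time $\tilde O(q/\phi)$ one can partition an unweighted graph with $q$ edges into clusters, with $O(\phi q\log^3q)$ edges between clusters. Every cut $(S,S')$ of a cluster has at least $\phi\min(\operatorname{vol}S,\operatorname{vol}S')$ edges, where volumes are measured in the whole graph.

We also use Cheeger's inequality: an unweighted graph with edge expansion $h$ and maximum degree $\Delta$ has $\lambda_2\ge h^2/(2\Delta)$.

### 2.1 Expander pieces

**Lemma 2.** In time $\tilde O(m)$, w.h.p., one can construct a set $W$ of size $\tilde O(n)$, a surjection $\pi:W\to V$, and a partition of $W$ into pieces $H$. Each piece carries a weighted graph with Laplacian $L_H$ and a number $c_H>0$, such that:

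1. $f^{\mathsf T}Lf=\sum_H(f\circ\pi)^{\mathsf T}L_H(f\circ\pi)$ for all $f\in\mathbb R^V$;
2. every vertex of $H$ has at most $d-1$ neighbours and weighted degree at most $c_H/2$;
3. $\lambda_2(L_H)\ge c_H/(\log n)^{O(1)}$.

*Proof.* Divide the edges into $O(\log n)$ classes, each with weights in an interval $(c/2,c]$. Suppose a class has $m'$ uncovered edges, and put $d'=\lceil m'/n\rceil$.

Split the vertices into copies that each receive at most $d'$ of these edges. At most $3n$ copies are needed. Repeatedly delete copies of degree less than $m'/(6n)$, which sets aside at most $m'/2$ edges. All remaining degrees are at least $\max(1,m'/(6n))\ge d'/12$.

Apply the expander decomposition with $\phi=1/(\log n)^{O(1)}$, so that at most half of the remaining edges run between clusters. The clusters with at least two vertices become pieces, with $c_H=2cd'$. Their edge expansion is at least $\phi d'/12$, so Cheeger's inequality gives property 3.

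These pieces cover at least $m'/4$ edges. Hence $O(\log n)$ rounds, each with fresh copies, cover the class. The map $\pi$ sends each copy to its original. ∎

Put $\mu_v=|\pi^{-1}(v)|\ge1$, $\Omega=\operatorname{diag}(\mu)$, and $\mu(S)=\sum_{v\in S}\mu_v$.

### 2.2 Reduction to a trace

**Lemma 3.** To prove Theorem 1, it suffices to estimate
$$T(t)=\operatorname{tr}\big(\Omega(\Omega+tL)^{-1}\big)$$
to additive error $\varepsilon/O(\log n)$ at $O(\log^2n)$ values of $t$ between $n^{-O(1)}$ and $n^{O(1)}$.

*Proof.* The nonzero eigenvalues $\lambda_2,\dots,\lambda_n$ of $\Omega^{-1}L$ lie between $n^{-O(1)}$ and $n^{O(1)}$. Summing the principal minors of order $n-1$ and using the matrix-tree theorem gives
$$\prod_{i\ge2}\lambda_i=\tau|W|\Big/\prod_v\mu_v.$$
For suitable powers of two $t_0=n^{-O(1)}$ and $t_1=n^{O(1)}$,
$$\int_{t_0}^{t_1}\frac{n-T(t)}{t}\,dt=\sum_{i\ge2}\int_{t_0}^{t_1}\frac{dt}{t+1/\lambda_i}=\sum_{i\ge2}\log(t_1\lambda_i)\pm\frac{\varepsilon}{10}.$$

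On an interval $[a,2a]$, the function $1/(t+1/\lambda)$ is within $O(3^{-q})/a$ of its degree-$q$ Taylor polynomial at $3a/2$. So Gauss–Legendre quadrature with $O(\log n)$ nodes per dyadic interval has total error at most $\varepsilon/10$.

The quadrature weights on $[a,2a]$ are positive and sum to $a$. Errors of size $\delta$ in $T$ therefore contribute at most $\delta$ per interval. We obtain $\log\tau$ to within $\varepsilon/2$. ∎

Fix $t$ from now on, and put $K=\Omega+tL$ and $G=K^{-1}$. The entries of $G$ are nonnegative, since they are sums of positive path weights.

For $x\in W$, let $e_x\in\mathbb R^V$ be the indicator of $\pi(x)$. Put $g_x=Ge_x$ and $\gamma_x=e_x^{\mathsf T}Ge_x$, so that $T(t)=\sum_{x\in W}\gamma_x$. Since $K\mathbf 1=\mu$,
$$\sum_{x\in W}g_x=\mathbf 1,\qquad \mu^{\mathsf T}Gr=\|r\|_1\quad\text{for all }r\ge0. \tag{2}$$
Identity (1) now reads
$$\gamma_x=2e_x^{\mathsf T}u-u^{\mathsf T}Ku+\|g_x-u\|_K^2. \tag{3}$$

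### 2.3 Coordinates for the energy

Define a linear map $A:\mathbb R^V\to\mathbb R^W\oplus\mathbb R^W$ as follows. The first component of $Af$ is $f\circ\pi$. On each piece $H$, the second component is
$$\sqrt{tc_H}\,\big(f\circ\pi-\operatorname{mean}_H(f\circ\pi)\big).$$
Put $\Lambda=I\oplus\bigoplus_HL_H/c_H$. By Lemma 2, $K=A^{\mathsf T}\Lambda A$. The matrix $\Lambda$ is symmetric, has at most $d$ nonzero entries per row, and has absolute row sums at most $1$. Moreover,
$$\|Af\|_2^2\lesssim\|f\|_K^2,\qquad \|Af\|_1^2\lesssim\mu(\operatorname{supp}f)\,\|f\|_K^2. \tag{4}$$

The first bound follows from property 3. For the second, let $b$ be a function on a piece $H$, with support $S$ and mean $\bar b$. If $|S|\le|H|/2$, then $\|b\|_2^2\le2\|b-\bar b\|_2^2$, and so
$$\|b-\bar b\|_1\le2\|b\|_1\le2\sqrt{2|S|}\,\|b-\bar b\|_2.$$
If $|S|>|H|/2$, the same final bound holds by Cauchy–Schwarz. Summing over the pieces and the first component, with Cauchy–Schwarz again, proves (4).

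Call a vector *accessible* if we know its $\ell_1$ norm and can do each of the following in $\tilde O(1)$ time per item:

- read an entry;
- list the entries above a given absolute value;
- sample an index with probability proportional to the absolute value of its entry.

The second component of $Af$ vanishes on pieces that miss $\pi^{-1}(\operatorname{supp}f)$. On every other piece it is constant outside that set. Hence sorting and prefix sums make $Af$ accessible in time $\tilde O(1+\mu(\operatorname{supp}f))$.

## 3. Cutting along level sets

In this section $K$ may be $\Omega$ plus any Laplacian with polynomially bounded entries, and $G=K^{-1}$. The identities (2) still hold.

Call $h$ a *potential* if $Kh\ge0$. Potentials are nonnegative, and nonnegative constants are potentials. We need two classical facts.

**(P1)** *The minimum $h$ of potentials $h_1,h_2$ is a potential.* If $h(v)=h_1(v)$, then $(Kh)(v)\ge(Kh_1)(v)$, because the off-diagonal entries of $K$ are nonpositive.

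**(P2)** *If $\sigma\ge0$, $h$ is a potential, and $G\sigma\le h$ on $\operatorname{supp}\sigma$, then $G\sigma\le h$ everywhere.* Otherwise $f=G\sigma-h$ has a positive maximum at some $v\notin\operatorname{supp}\sigma$. This gives the contradiction $0\ge(Kf)(v)\ge\mu_vf(v)>0$.

The next lemma shows that a cut tolerates noise, provided that the noise is itself a potential.

**Lemma 4 (cutting).** Let $r\ge0$ and $g=Gr$, and let $\nu\le w$ be potentials. Put
$$u=(g+\nu-2w)^+,\qquad \sigma=r-Ku.$$
Then $\operatorname{supp}u\subseteq\{g>w\}$, and
$$G|\sigma|\le4\min(g,w),\qquad \|\sigma\|_1\le4\|r\|_1,\qquad \sigma^{\mathsf T}G\sigma\le16\,r^{\mathsf T}w.$$

*Proof.* The claim about the support follows from $\nu\le w$. Next,
$$G\sigma=g-u=\min(g+\nu,2w)-\nu.$$
Applying $K$ and using (P1) gives $\sigma\ge-K\nu$. Hence $\sigma^-\le K\nu$, and so $G\sigma^-\le\nu\le w$.

Outside $\operatorname{supp}u$ we have $Ku\le0$, and therefore $\sigma\ge0$. Thus $G\sigma^-\le w<g$ on the support of $\sigma^-$. By (P2), $G\sigma^-\le g$ everywhere. Consequently
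$$G|\sigma|=G\sigma+2G\sigma^-\le\min(g,2w)+2\min(g,w)\le4\min(g,w).$$
Multiplying by $\mu^{\mathsf T}$ and using (2) gives the $\ell_1$ bound. Finally,
$$\sigma^{\mathsf T}G\sigma\le|\sigma|^{\mathsf T}G|\sigma|\le4|\sigma|^{\mathsf T}Gr=4r^{\mathsf T}G|\sigma|\le16\,r^{\mathsf T}w.\qquad∎$$

The error of the solver can also be made a potential. For any $\zeta=n^{-O(1)}$, compute $z$ with $\|Kz-b\|_\infty\le\zeta$. Then
$$0\le K(z+\zeta\mathbf 1)-b\le2\zeta\mu.$$
So $z+\zeta\mathbf 1$ equals $Gb$ plus a potential bounded by $2\zeta$. We call this an *upper solve*.

**Lemma 5 (many cuts at once).** Let $K$ have $q$ nonzero entries. Let $r_1,\dots,r_\ell\ge0$ be given, and put $g_i=Gr_i$. Suppose we are given a potential $w\ge n^{-O(1)}$ and an integer $\kappa\ge1$ such that
$$\sum_i\min(g_i,w)\le\kappa w. \tag{5}$$
Then w.h.p., in time $\tilde O(\kappa q+\ell+\sum_i|\operatorname{supp}r_i|)$, one can compute all the vectors
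$$u_i=(g_i+\nu_i-2w)^+,\qquad\sigma_i=r_i-Ku_i,$$
for some potentials $\nu_i\le w$.

*Proof.* Place the indices at the leaves of a binary tree of depth $O(\log n)$. For a node $N$, let $r_N$ and $g_N$ be the sums over its leaves. Since $\min(\cdot,w)$ is subadditive, (5) also holds for the nodes of any one level.

For each level, hash its nodes independently into $8\kappa$ buckets. Perform an upper solve, with error at most $w/4$, on the sum of the $r_N$ in each bucket. Repeat this $O(\log n)$ times. Let $\hat g_N$ be the minimum, over the repetitions, of the solution for the bucket containing $N$. Any entry of $\hat g_N$ can be read in $\tilde O(1)$ time. By (P1), $\nu_N=\hat g_N-g_N$ is a potential.

Fix $N$, a vertex $v$, and one repetition. The other nodes $N'$ in the bucket of $N$ contribute at least $w(v)/4$ at $v$ only if
$$\sum_{N'}\min(g_{N'}(v),w(v))\ge w(v)/4.$$
This sum has mean at most $w(v)/8$, so the event has probability at most $1/2$. Hence, w.h.p., $\nu_N\le w/2$ for all $N$.

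For each $v$, search down from the root, expanding exactly those nodes with $\hat g_N(v)>w(v)$. Such nodes have $g_N(v)>w(v)/2$, so by (5) there are at most $2\kappa$ of them on each level. If $u_i(v)>0$, then $g_i(v)>w(v)$, and the search reaches leaf $i$. This finds all the $u_i$ in time $\tilde O(\kappa n)$.

By (5), each vertex lies in at most $\kappa$ of their supports. So all the products $Ku_i$ together cost $\tilde O(\kappa q)$. ∎

## 4. Sparse approximations to Green's functions

Fix an integer $k\ge1$ and put $s=kd$. For $n^{-O(1)}\le p\le1$, call a set $X\subseteq W$ *$p$-spread* if
$$|X|\lesssim pn,\qquad\sum_{x\in X}\min(g_x,p/k)\lesssim p\,\mathbf 1. \tag{6}$$
Every subset of a $p$-spread set is $p$-spread.

**Proposition 6.** Let $X$ be $p$-spread. In time $\lesssim ns$, w.h.p., one can compute vectors $u_x$ for all $x\in X$ such that
$$\mu(\operatorname{supp}u_x)\lesssim s/p,\qquad\|g_x-u_x\|_K^2\lesssim p/s,\qquad\|Au_x\|_1\lesssim1.$$

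*Proof.* We cut repeatedly, at lower and lower heights, using sparser and sparser graphs. Put
$$R=2^{\lceil\sqrt{\log_2d}\,\rceil},\qquad J=\lceil\log_Rd\rceil,\qquad k_j=kR^j.$$
Then $k_{J-1}<s\le k_J\lesssim s$. Also $R\lesssim1$, and $C^J\lesssim1$ for every constant $C$.

Stage $j$ produces vectors $u_{x,j}$ and residuals $r_{x,j+1}$. We write $\rho_j=\sum_{x\in X}|r_{x,j}|$.

*Stage $0$.* Apply Lemma 5 to $K$ and the sources $e_x$, with $w=p/k$. By (6) we may take $\kappa\lesssim k$, so the time is $\lesssim km\le ns$. Call the outputs $u_{x,0}$ and $r_{x,1}$. Lemma 4 and (6) give
$$\|r_{x,1}\|_G^2\le16p/k,\qquad\|r_{x,1}\|_1\le4,\qquad G\rho_1\lesssim p\,\mathbf 1.$$
In particular, $\rho_1^{\mathsf T}G\rho_1\lesssim p|X|$.

*Stage $j$, for $1\le j\le J$.* Let $L_j$ be a sparsifier of $L$ with accuracy $\delta_j$, where $\delta_j^2=k_{j-1}/(4s)\le1/4$. Put $K_j=\Omega+tL_j$ and $G_j=K_j^{-1}$. As quadratic forms, $G_j$ and $G$ agree within a factor $2$.

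An upper solve, followed by adding $p$, gives a potential $U_j$ for $K_j$ with
$$G_j\rho_j+p\le U_j\le G_j\rho_j+2p.$$
Apply Lemma 5 to $K_j$ and the sources $r_{x,j}^+$ and $r_{x,j}^-$ for $x\in X$. Use $w_j=U_j/k_j$ and $\kappa=k_j$. Condition (5) holds because $G_j\rho_j\le U_j$.

Let $u_{x,j}$ be the output for $r^+_{x,j}$ minus the output for $r^-_{x,j}$, and put
$$r_{x,j+1}=r_{x,j}-K_ju_{x,j}.$$
The matrix $K_j$ has $\tilde O(ns/k_{j-1})$ nonzero entries. So this stage adds $\tilde O(nsR)$ nonzero entries to the residuals, and it takes time $\lesssim ns$.

*The residuals.* Put $b_{x,j}=|r_{x,j}|^{\mathsf T}w_j$. Lemma 4 gives
$$G_j\rho_{j+1}\le4G_j\rho_j,\qquad\|r_{x,j+1}\|_1\le4\|r_{x,j}\|_1,\qquad\|r_{x,j+1}\|_{G_j}^2\le32\,b_{x,j}.$$
Using the first inequality twice gives $\rho_{j+1}^{\mathsf T}G_j\rho_{j+1}\le16\rho_j^{\mathsf T}G_j\rho_j$. Each stage thus loses only a constant factor. For all $j$ we therefore have
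$$\rho_j^{\mathsf T}G\rho_j\lesssim p|X|,\qquad \|r_{x,j}\|_1\lesssim1.$$
It follows that
$$\sum_xb_{x,j}\le\frac{\rho_j^{\mathsf T}G_j\rho_j+2p\|\rho_j\|_1}{k_j}\lesssim\frac{p|X|}{k_j}.$$

The algorithm can compute the numbers $b_{x,j}$. It *accepts* $x$ if, for every $j$, the number $b_{x,j}$ is at most $2J$ times its average over $X$. By Markov's inequality, at least half of $X$ is accepted. We rerun the whole procedure on the rest, so $O(\log n)$ runs suffice. Every accepted $x$ satisfies
$$\|r_{x,j+1}\|_G^2\lesssim p/k_j\qquad(0\le j\le J). \tag{7}$$
For such $x$, output $u_x=\sum_{j=0}^Ju_{x,j}$.

*Support.* At stage $j$ the threshold is at least $p/k_j$, and each source has $\ell_1$ norm $\lesssim1$. By Lemma 4 and (2),
$$\mu(\operatorname{supp}u_{x,j})\lesssim k_j/p\lesssim s/p.$$

*Energy.* We have
$$e_x-Ku_x=r_{x,J+1}+\sum_{j=1}^J(K_j-K)u_{x,j}.$$
Since $\|u_{x,j}\|_{K_j}=\|r_{x,j}-r_{x,j+1}\|_{G_j}$, inequality (7) gives
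$$\|(K_j-K)u_{x,j}\|_G^2\le\delta_j^2\|u_{x,j}\|_K^2\lesssim\frac{k_{j-1}}s\cdot\frac p{k_{j-1}}=\frac ps.$$
Together with (7) for $j=J$, this yields $\|g_x-u_x\|_K^2=\|e_x-Ku_x\|_G^2\lesssim p/s$.

*The $\ell_1$ bound.* For $\eta>0$, the function $h_\eta=\min(g_x,\eta)$ is a potential. Hence
$$\|h_\eta\|_K^2\le g_x^{\mathsf T}Kh_\eta=e_x^{\mathsf T}h_\eta\le\eta.$$
Put $\theta=p/s$. Since $g_x\le1$ by (2),
$$u_x=(u_x-g_x+h_\theta)+\sum_{\eta\in\{\theta,2\theta,4\theta,\dots\},\ \eta<1}(h_{2\eta}-h_\eta).$$
The first term has energy $\lesssim\theta$, and its support has $\mu$-measure $\lesssim1/\theta$. Each of the $O(\log n)$ other terms has energy $O(\eta)$ and is supported in $\{g_x>\eta\}$, which has $\mu$-measure at most $1/\eta$. Applying (4) to each term gives $\|Au_x\|_1\lesssim1$. ∎

By the support bound, all the vectors $Au_x$ can be made accessible in total time $\lesssim ns$.

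## 5. The interface terms

**Lemma 7.** In the setting of Proposition 6, put $\mathcal E_x=\|g_x-u_x\|_K^2$. There are random estimates $\hat{\mathcal E}_x$, for $x\in X$, with
$$\mathbb E(\hat{\mathcal E}_x-\mathcal E_x)^2\lesssim\frac{p^2}{s^2k}.$$
W.h.p. they can all be computed, to any inverse polynomial precision, in time $\lesssim ns$.

*Proof.* Put $\theta=p/s$. Fix $x$, and let $a=Au_x$ and $\alpha=\|a\|_1\lesssim1$. Let $h$ consist of the entries of $a$ with absolute value above $1/k$. There are $\lesssim k$ such entries.

For $C\in\{I,\Lambda\}$, we build independent sparse estimates $z_C$ of $Ca$. (If $a=0$, take $z_C=0$.) Compute $Ch$ exactly, in time $\lesssim kd=s$. Then add the average of $\lceil1/\theta\rceil$ independent samples, drawn as follows.

1. Choose $y$ with probability $|a_y|/\alpha$.
2. Choose $z$ with probability $|C_{zy}|$. With the remaining probability, choose nothing.
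3. If some $z$ was chosen and $h_y=0$, output $\alpha\operatorname{sign}(C_{zy}a_y)$ times the $z$-th unit vector. Otherwise output $0$.

A sample has mean $C(a-h)$ and second moment matrix $\alpha\operatorname{diag}(|C|\,|a-h|)$. This matrix has norm at most $\alpha/k$ and trace at most $\alpha^2$. So $z_C$ is unbiased, and its covariance $\Sigma_C$ satisfies
$$\|\Sigma_C\|\lesssim\theta/k,\qquad\operatorname{tr}\Sigma_C\lesssim\theta.$$

Put $f=A(g_x-u_x)$ and $b_C=CAg_x-z_C$. Then $\mathbb Eb_C=Cf$. By (4), $\|f\|_2^2\lesssim\theta$, and so $\mathbb E\|b_C\|_2^2\lesssim\theta$. The inner product $\langle b_I,b_\Lambda\rangle$ has mean $f^{\mathsf T}\Lambda f=\mathcal E_x$. Its variance is
$$f^{\mathsf T}\Sigma_\Lambda f+(\Lambda f)^{\mathsf T}\Sigma_I(\Lambda f)+\operatorname{tr}(\Sigma_I\Sigma_\Lambda)\lesssim\theta^2/k.$$

Let $\Phi$ be an independent CountSketch matrix with $k$ rows, shared by all $x$. Each column of $\Phi$ independently has a single nonzero entry, which is a uniform sign in a uniform row. For fixed $b,b'$, expanding the square shows that $\langle\Phi b,\Phi b'\rangle$ has mean $\langle b,b'\rangle$ and variance at most $2\|b\|_2^2\|b'\|_2^2/k$. Since $b_I$ and $b_\Lambda$ are independent, the estimate
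$$\hat{\mathcal E}_x=\langle\Phi b_I,\Phi b_\Lambda\rangle$$
has mean square error $\lesssim\theta^2/k$.

The two $k\times n$ matrices $\Phi CAG$ require $2k$ solves, which take time $\lesssim km$. Their columns give all the vectors $\Phi CAg_x$. Constructing $z_C$ and $\Phi z_C$ takes time $\lesssim s/p$ for each $x$, and $|X|\lesssim pn$. ∎

## 6. The inner terms

It remains to sum the terms $u_x^{\mathsf T}Ku_x=(Au_x)^{\mathsf T}\Lambda(Au_x)$ in (3).

**Lemma 8.** Let $a_1,\dots,a_\ell$ be accessible vectors, not necessarily distinct, with $\ell\lesssim n$ and $\|a_i\|_1\le1$. Let $\chi_i\in\{\pm1\}$, and let $M\ge1$ be an integer. Suppose that either

- **(a)** $D=M/d\ge1$, or
- **(b)** $D=M^{6/(\omega+9)}$.

Then $\sum_i\chi_i\,a_i^{\mathsf T}\Lambda a_i$ can be estimated in time $\lesssim m+nM$. After a preprocessing step that succeeds w.h.p., the estimate is unbiased and has variance $\lesssim n/(D^2M)$. Case (a) uses no fast matrix multiplication.

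*Proof.* We split each form $a^{\mathsf T}\Lambda a$ into a part computed exactly and $O(1)$ other parts. Each of the other parts will have an unbiased sample that costs $\tilde O(1)$ and has second moment $O(D^{-2})$. Averaging $M$ independent samples for each part then gives the claim.

Suppose $\|b\|_1\le1$ and $C$ has absolute row sums at most $1$. A *wedge sample* for $b^{\mathsf T}Cb'$ chooses $(y,z)$ with probability $|b_y||C_{yz}|$ and outputs $\operatorname{sign}(b_yC_{yz})\,b'_z$. With the remaining probability it outputs $0$. This sample is unbiased.

Let $h$ consist of the entries of $a$ with absolute value above $1/D$. There are at most $D$ of them. We have
$$a^{\mathsf T}\Lambda a=h^{\mathsf T}\Lambda h+a^{\mathsf T}\Lambda(a-h)+h^{\mathsf T}\Lambda(a-h).$$
Wedge samples for the last two terms are bounded by $1/D$. In case (a), we compute $h^{\mathsf T}\Lambda h$ exactly in time $\tilde O(Dd)=\tilde O(M)$, and we are done.

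In case (b), put $\eta=D/M$ and $\beta=M^2/D^4$. Since $M^{1/2}\le D\le M^{6/11}$ and $D^{\omega+9}=M^6$,
$$\eta\ge1/D,\qquad\beta\le1,\qquad\beta\eta^2=D^{-2},\qquad D/\beta\le M,\qquad D^\omega\eta/\beta^2=M. \tag{8}$$

*Step 1: very small and very large entries.* The entries of $\Lambda$ with absolute value at most $1/D$ are handled by sampling $(y,z)$ with probability $|h_y||h_z|$. The resulting samples are bounded by $1/D$.

Each row has at most $1/\eta$ entries with absolute value above $\eta$. Their contribution is computed exactly in time $\tilde O(D/\eta)=\tilde O(M)$.

Let $C$ be the rest of $\Lambda$. It is symmetric and has at most $D$ nonzero entries per row, each of absolute value at most $\eta$. Let $b$ consist of the entries of $h$ with absolute value at most $\eta$. The vector $h-b$ has at most $1/\eta$ nonzero entries, so
$$h^{\mathsf T}Ch-b^{\mathsf T}Cb=(h-b)^{\mathsf T}C(h+b)$$
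can also be computed exactly in time $\tilde O(M)$. Only the forms $b^{\mathsf T}Cb$ remain.

*Step 2: extracting dense blocks.* A wedge sample for $b^{\mathsf T}Cb$ has second moment
$$v(b)=\sum_{y,z}|b_y||C_{yz}|\,b_z^2.$$
We remove blocks from $C$ until $v(b)\le4\beta\eta^2=4/D^2$ for every $b$. The rows of $C$ are kept in balanced trees, so that sampling and deletion cost $\tilde O(1)$.

Process the vectors $b$ one at a time. Squared wedge samples lie in $[0,\eta^2]$. By the Chernoff bound, $\tilde O(1/\beta)\le\tilde O(M)$ of them suffice to report, correctly w.h.p., either that $v(b)\le4\beta\eta^2$ or that $v(b)>2\beta\eta^2$. In the first case, do nothing.

In the second case, start with $S=\operatorname{supp}b$. While some $y\in S$ has $\sum_{z\in S}|C_{yz}|\le\beta$, delete $y$ from $S$. This takes time $\tilde O(D^2)$. The pairs that leave $S\times S$ when $y$ is deleted contribute to $v(b)$ at most
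$$\sum_{z\in S}|C_{yz}|\big(|b_y|b_z^2+|b_z|b_y^2\big)\le2\beta\eta^2|b_y|.$$
So the pairs outside the final $S\times S$ contribute at most $2\beta\eta^2$ in total. In particular, $S$ is nonempty. Store $C[S,S]$ as a *block*, and set these entries of $C$ to zero. Now $v(b)\le2\beta\eta^2$.

Later removals can only decrease $v(b)$. So, once all vectors have been processed, fresh wedge samples handle what is left of $C$.

Every index in a block loses more than $\beta$ of its absolute row sum. Hence each index lies in at most $1/\beta$ blocks, and each block has between $\beta/\eta$ and $D$ indices. The number of blocks is therefore $\lesssim n\eta/\beta^2$. By (8), spending $\tilde O(D^\omega)$ on each block costs $\lesssim nM$ in total. This covers their extraction.

*Step 3: evaluating the blocks exactly.* For each $b$, list the intersections of its support with the index sets of the blocks. Their sizes sum to at most $D/\beta\le M$.

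Evaluate the intersections of size at most $\beta/\eta$ directly. For each $b$, this costs
$$\tilde O\big((D/\beta)(\beta/\eta)\big)=\tilde O(M).$$

Each $b$ has at most $D\eta/\beta^2$ larger intersections. For each block, collect the vectors that meet it in such an intersection. Multiply the block by their restrictions, in batches of $\lceil D\rceil$. This costs $O(D^{\omega-1})$ per intersection and $O(D^\omega)$ per block. By (8), the total is $\lesssim nD^\omega\eta/\beta^2=nM$. ∎

## 7. Proof of Theorem 1

The errors in Lemma 7 may be correlated, because all sources share one sketch. We remove the correlation with random signs.

Choose $i_*$ with $100|W|\le2^{i_*}<200|W|$, and put $X_0=W$. For $i=0,\dots,i_*$, do the following in order.

1. Apply Proposition 6 and Lemma 7 to $X_i$ with $p=2^{-i}$. Call the results $u_{i,x}$ and $\hat{\mathcal E}_{i,x}$.
2. Draw fresh independent uniform signs $\chi_{i,x}$ for $x\in X_i$. Put $X_{i+1}=\{x\in X_i:\chi_{i,x}=-1\}$.

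**The sets are spread.** The set $X_i$ contains each element of $W$ independently with probability $p$. Since $p|W|\ge1/200$, we have $|X_i|\lesssim pn$ w.h.p. For each vertex $v$, the quantity
$$\frac kp\sum_{x\in X_i}\min(g_x(v),p/k)$$
is a sum of independent variables in $[0,1]$. By (2), its mean is at most $k$. The Chernoff bound now gives (6) w.h.p.

**The estimator.** With probability at least $0.99$, the set $X_{i_*+1}$ is empty. In that case the following sum telescopes:
$$\sum_i\sum_{x\in X_i}2^i\chi_{i,x}\gamma_x=\sum_i\Big(2^i\sum_{x\in X_i}\gamma_x-2^{i+1}\sum_{x\in X_{i+1}}\gamma_x\Big)=T(t).$$
Define
$$Z=\sum_i\sum_{x\in X_i}2^i\chi_{i,x}\Big(2e_x^{\mathsf T}u_{i,x}-u_{i,x}^{\mathsf T}Ku_{i,x}+\hat{\mathcal E}_{i,x}\Big).$$
By (3), when $X_{i_*+1}$ is empty, $Z-T(t)$ equals
$$\Delta=\sum_i\sum_{x\in X_i}2^i\chi_{i,x}\big(\hat{\mathcal E}_{i,x}-\mathcal E_{i,x}\big).$$

For the analysis, replace the errors at level $i$ by zero if (6) or the conclusion of Proposition 6 fails at that level. These events are decided before the signs of level $i$ are drawn, and w.h.p. none of them occurs.

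Each sign is independent of the other signs at its level and of everything generated before them. Thus distinct terms of $\Delta$ are orthogonal. Lemma 7 gives
$$\mathbb E\Delta^2\lesssim\sum_i4^i\cdot2^{-i}n\cdot\frac{4^{-i}}{s^2k}\lesssim\frac n{k^3d^2}.$$

Let $\delta=\varepsilon/O(\log n)$ be the accuracy required by Lemma 3. We can ensure $\mathbb E\Delta^2\le\delta^2/200$ with some $k\lesssim1+(n/(\varepsilon d)^2)^{1/3}$. Since $nd=O(m)$, the time spent so far is
$$\lesssim nkd\lesssim m+n\,m^{1/3}\varepsilon^{-2/3}. \tag{9}$$

**The quadratic terms.** The only part of $Z$ not yet computed is
$$\sum_{i,x}2^i\chi_{i,x}\,u_{i,x}^{\mathsf T}Ku_{i,x}.$$
List each accessible vector $Au_{i,x}$ exactly $2^i$ times, by reference. The list has length $\sum_i2^i|X_i|\lesssim n$, and its vectors have $\ell_1$ norm $\lesssim1$. After a common rescaling, Lemma 8 estimates the sum with variance $\lesssim n/(D^2M)$. Choose $M$ to make this variance at most $\delta^2/200$.

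In case (a), $D^2M=M^3/d^2$. So some $M\lesssim d+(nd^2/\varepsilon^2)^{1/3}$ suffices, and the time is $\lesssim m+(mn/\varepsilon)^{2/3}$. Because $n-1\le m\le n^2$, both this bound and (9) are $\lesssim(mn/\varepsilon)^{2/3}$.

In case (b), $D^2M=M^{(\omega+21)/(\omega+9)}$. So some $M\lesssim(n/\varepsilon^2)^{(\omega+9)/(\omega+21)}$ suffices. Adding $m+nM$ to (9) gives the bound in Theorem 1(b).

**Success probability.** By Chebyshev's inequality, $|\Delta|$ and the error from Lemma 8 each exceed $\delta/3$ with probability less than $0.05$. We take the solves in Lemma 7 precise enough to contribute at most $\delta/3$ in total. The estimate is then within $\delta$ of $T(t)$ with probability at least $3/4$.

Stop any run that exceeds its time bound, and take the median of $O(\log n)$ independent runs. The median is within $\delta$ of $T(t)$ w.h.p. Lemma 3 completes the proof. ∎
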